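\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\res}{\operatorname{res}}
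\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\gam}{\varGamma}
\newcommand{\bbF}{\mathbb F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}

\title{The nucleus of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the locus in the support variety of a block of a finite group over which the vanishing of Ext is not governed by supports. For a principal block this is the nucleus of Benson, Carlson, and Robinson. For an arbitrary block we bound it from both sides in terms of Brauer pairs, and classify the localising subcategories supported outside the upper bound. We determine the locus exactly for blocks with normal abelian defect group and abelian inertial quotient, for $2$-blocks with abelian defect groups, and for blocks of symmetric groups.
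\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group, and let $B=kGb$ be a block. A $B$-module $M$ has a support $\supp_B(M)$ in $\Proj\HH^*(B)$, the projective spectrum of Hochschild cohomology. When $G$ is a $p$-group, finite dimensional modules satisfy
\[
\Ext^i_B(M,M')=0\ \text{ for } i\gg0
\quad\iff\quad
\supp_B(M)\cap\supp_B(M')=\varnothing. \tag{$*$}
\]
For other blocks the forward implication can fail. The failure is recorded by
\[
\Theta_B:=\text{the closure of }\bigcup\ \supp_B(M)\cap\supp_B(M'),
\]
the union being over all finite dimensional $M,M'$ with $\Ext^i_B(M,M')=0$ for $i\gg0$. We address the problem of describing $\Theta_B$ in terms of $p$-local data when $B$ is not the principal block.

A Brauer pair $(E,e)$ of $B$, with $E\ne1$ elementary abelian, determines a closed subset $V_{E,e}$ of $\Proj\HH^*(B)$. For the principal block the pairs that matter are those for which $C_G(E)$ is not $p$-nilpotent. This condition has two evident analogues for other blocks: that $e$ is not nilpotent, and that $e$ has more than one simple module. Neither of them describes $\Theta_B$.

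We propose a third condition. Let $\Sigma(E,e)$ consist of the elements of $N_G(E,e)$ that act on $E$ by a power map $x\mapsto x^c$. Call $(E,e)$ \emph{nuclear} if $\Sigma(E,e)$ has at least two orbits on the isomorphism classes of simple $kC_G(E)e$-modules. Set
\[
Y_B:=\bigcup_{(E,e)\text{ nuclear}}V_{E,e}
\qquad\text{and}\qquad
W_B:=\bigcup_{e\text{ not nilpotent}}V_{E,e}.
\]
We call $Y_B$ the \emph{nucleus} of $B$.

\begin{theorem*}[Theorem~\ref{th:bounds} and Corollary~\ref{co:classification}]
For every block one has $Y_B\subseteq\Theta_B\subseteq W_B$. The localising subcategories of $\StMod B$ supported outside $W_B$ correspond bijectively to the subsets of the complement of $W_B$.
\end{theorem*}

No closure under tensor products is imposed on these subcategories. The two bounds differ already for the blocks with one simple module studied by Benson and Green~\cite{BG}. Our main result shows that for these blocks, and more generally, the lower bound is the correct one.

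\begin{theorem*}[Theorem~\ref{th:main}]
Let $G=D\rtimes L$, where $D$ is an abelian $p$-group, $L$ is a $p'$-group, and $Z=C_L(D)$ is cyclic and central in $L$. Let $B$ be the block defined by a faithful linear character of $Z$. If $L/Z$ is abelian, or if $D$ has rank at most two, then $\Theta_B=Y_B$.
\end{theorem*}

By a theorem of K\"ulshammer~\cite{Ku}, a block with normal abelian defect group $D$ is Morita equivalent to a block of this form, with $L/Z$ its inertial quotient. The set $\Theta_B$ is preserved by Morita and derived equivalences. It is thereby determined for all blocks with abelian defect group and abelian inertial quotient that satisfy Brou\'e's abelian defect group conjecture.

\subsection*{A brief history}
The nucleus was introduced by Benson, Carlson, and Robinson~\cite{BCRo} in their study of modules with no cohomology. Benson~\cite{Be} proved that it is the union of the varieties of such modules in the principal block. It also appears in the work of Benson, Carlson, and Rickard~\cite{BCRi} on thick subcategories, whose counterpart for localising tensor ideals is due to Benson, Iyengar, and Krause~\cite{BIK11b}.

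One obstacle to treating other blocks is that they may have a single simple module without being nilpotent. Benson and Green~\cite{BG} identified a family of such blocks with matrix algebras over quantum complete intersections, and rank varieties for related algebras were developed in~\cite{BEH}. Carlson and Rickard~\cite{CR} studied how the modules in a block with a given variety split into Ext-orthogonal classes. The support variety of a block was described by Pakianathan and Witherspoon~\cite{PW}, and identified with the spectrum of block cohomology by Linckelmann~\cite{Li10}. For commutative complete intersections, $(*)$ is a theorem of Avramov and Buchweitz~\cite{AB}.

\subsection*{Structure of the proof}
We first compare the modules supported at one point with modules over a block $e$ of a centraliser $C_G(E)$. This extends Benson's method~\cite{Be}, also used in~\cite{CR}, to arbitrary points of the Hochschild spectrum. Both bounds follow from the comparison. The modules that come from $G$ are invariant under $\Sigma(E,e)$, because a power map fixes every point of $\Proj H^*(E,k)$. This explains the definition of $Y_B$.

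In the setting of the second theorem, an element of $\Sigma(E,e)$ acts on $kC_G(E)e$ as a twist by a linear character followed by an element of a torus of automorphisms. For periodic modules the vanishing of Ext is an open condition on this torus. After a generic translation it therefore holds for all twists at once, and the question reduces to one about a $p$-group.

\subsection*{Applications}
For $p$ odd and $n$ even, $(*)$ holds over
\[
k\langle u_1,\dots,u_n\rangle/(u_i^p,\ u_iu_j+u_ju_i\mid i\ne j),
\]
although this is the basic algebra of a block with $W_B\ne\varnothing$. For $n=2$ it fails over the tensor square of this algebra. See Examples~\ref{ex:clifford} and~\ref{ex:square}.

The two bounds agree for blocks of symmetric groups, and for blocks with abelian defect group whose inertial index is prime to $p-1$; see Theorem~\ref{th:agree}. For these we obtain a criterion for $\StMod B$ to be stratified. The case of abelian defect groups uses the blockwise Alperin weight conjecture, proved in the preprint~\cite{OAI}; nothing else here depends on it. We have not been able to decide whether $\Theta_B=Y_B$ for all blocks; see Remark~\ref{re:open}.

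\part{Recollections}

\section{Support}

We work in stable module categories, so a module is called zero if it is projective. The graded stable morphisms are denoted $\sHom^*(M,M')$. We write $\Loc(M)$ and $\Thick(M)$ for the localising and thick subcategories generated by $M$.

The noetherian rings $H^*(G,k)$ and $\HH^*(B)$ act on $\StMod kG$ and $\StMod B$ respectively. For each homogeneous prime $\fp$ one has the functor $\gam_\fp$ of~\cite{BIK08}, and the support of $M$ is the set of $\fp$ with $\gam_\fp M\neq0$. We write $\supp_G$ and $\supp_B$ for the two supports. The modules with support in $\{\fp\}$ form a localising subcategory, denoted $\gam_\fp\StMod kG$ or $\gam_\fp\StMod B$. It is \emph{minimal} if it is generated by each of its non-zero objects. In that case $\sHom^*(M,M')\ne0$ for any two non-zero objects in it. The category $\StMod B$ is \emph{stratified} if all these subcategories are minimal.

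\begin{remark}\label{re:facts}
We use the following facts.
\begin{enumerate}[\rm(1)]
\item Only the zero module has empty support. If $M$ has support $\{\fp\}$, then homogeneous elements outside $\fp$ act invertibly on it. For $M$ finite dimensional, the support is the zero set of the annihilator of $\Ext^*(M,M)$. See \cite[\S5]{BIK08}.
\item There are no non-zero morphisms between modules supported at two incomparable primes. If the support of $M$ is finite and its members are pairwise incomparable, then $M\cong\bigoplus_\fp\gam_\fp M$ naturally. This also follows from \cite[\S5]{BIK08}.
\item For a homogeneous ideal $\mathfrak a$, the Koszul object $\kos M{\mathfrak a}$ lies in $\Thick(M)$. Its support consists of the primes in the support of $M$ that contain $\mathfrak a$; see \cite[Lemma~2.6]{BIK11a}.
\item $\Loc(M)$ is generated by the modules $\gam_\fp M$; see \cite[Corollary~3.5]{BIK11a}.
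\item For a subgroup $H$, restriction acts on supports by taking inverse images along $\Proj H^*(H,k)\to\Proj H^*(G,k)$, and induction acts by taking images. See \cite[Theorem~11.2]{BIK11b} and \cite[Proposition~9.5]{BIKP}.
\item If $Q$ is a $p$-group, then $\gam_\fp\StMod kQ$ is minimal for each $\fp$ in $\Proj H^*(Q,k)$; see \cite[Theorem~10.3]{BIK11b}.
\end{enumerate}
\end{remark}

We identify $\HH^*(B)$ with $H^*(G,B)$, where $G$ acts by conjugation; see~\cite{SW}. A class then acts on $M$ through its image in $H^*(G,\End_k(M))$. The map $H^*(G,k)\to\HH^*(B)$ is finite, and $\supp_G(M)$ is the image of $\supp_B(M)$ by \cite[Corollary~7.8]{BIK12}. Every point of $\Proj\HH^*(B)$ lies in the support of a simple module; see \cite[\S4]{SS}.

\begin{lemma}\label{le:closed}
The set $\Theta_B$ is the closure of the set of closed points $\fP$ for which there are non-zero finite dimensional $M,M'$ in $\gam_\fP\StMod B$ with $\sHom^*(M,M')=0$.
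\end{lemma}

\begin{proof}
Such points lie in $\Theta_B$. Conversely, suppose that $M,M'$ are finite dimensional and $\Ext^i_B(M,M')=0$ for $i\gg0$. The intersection of their supports is closed, so it is the closure of its closed points. Let $\fP$ be one of these. The modules $\kos M\fP$ and $\kos{M'}\fP$ have support $\{\fP\}$. Eventual vanishing of Ext passes to thick subcategories in each variable, so it holds for this pair. An element of positive degree acts invertibly on $\kos M\fP$, so the vanishing holds in all degrees.
\end{proof}

\section{Brauer pairs}

Our reference for block theory is~\cite{Li18}. Let $E\neq1$ be an elementary abelian $p$-subgroup of $G$ and set $C=C_G(E)$. A point $\fq$ of $\Proj H^*(E,k)$ is \emph{primitive} if it does not come from a proper subgroup of $E$. Equivalently, $\fq$ does not contain the Bockstein $\beta(x)$ of any non-zero $x$ in $\Hom(E,\bbF_p)$. Quillen's theorem \cite[\S\S10--11]{Qu} states that each point of $\Proj H^*(G,k)$ is the image of a pair $(E,\fq)$ with $\fq$ primitive, and that the pair is unique up to conjugacy.

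Let $\Br_E\colon(kG)^E\to kC$ be the Brauer homomorphism. A \emph{Brauer pair} $(E,e)$ of $B$ is given by a block idempotent $e$ of $kC$ with $\Br_E(b)e=e$. Consider the decomposition
\[
H^*(E,kG)=\big(H^*(E,k)\otimes kC\big)\oplus H^*(E,k[G\setminus C]).
\]
Transfers from proper subgroups of $E$ vanish on trivial coefficients, and $E$ has no fixed point in $G\setminus C$. The second summand is therefore the ideal spanned by these transfers, and projection onto the first summand is a ring homomorphism. A class restricted from $G$ is $C$-invariant, so it projects into $H^*(E,k)\otimes Z(kC)$. Applying the central character of $e$ gives a homomorphism
\[
\rho_{E,e}\colon\HH^*(B)\longrightarrow H^*(E,k).
\]
It extends the restriction map on $H^*(G,k)$, so it is finite. We define $V_{E,e}$ to be the image of the induced map on $\Proj$. It is a closed set.

The next lemma is part of the known description of the variety of a block~\cite{Li10,PW}. We include a proof adapted to these definitions.

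\begin{lemma}\label{le:inclusion}
If $(E,e)\le(E',e')$, then $V_{E,e}\subseteq V_{E',e'}$.
\end{lemma}

\begin{proof}
Choose a primitive idempotent $j$ of $B^{E'}$ with $\Br_{E'}(j)e'\ne0$. The inclusion of pairs gives $\Br_E(j)e=\Br_E(j)\ne0$. The algebra $\Lambda=(jBj)^{E'}$ is local; let $\varepsilon\colon\Lambda\to k$ be its residue map. This map factors through $\Br_E$ and through $\Br_{E'}$. In particular it vanishes on transfers from proper subgroups.

The module $jBj$ has an $E'$-stable basis. Let $a$ run through representatives of the orbits, with stabilisers $Q_a$. For $\zeta$ in $\HH^*(B)$ we can write
\[
j\res_{E'}(\zeta)j=\sum_a\Tr_{Q_a}^{E'}(y_aa)\qquad\text{with } y_a\in H^*(Q_a,k).
\]
By the Mackey formula its image in $H^*(E,k)\otimes kC$ is
\[
\sum_{Q_a\ge E}\res_E(y_a)\otimes\Br_E(\Tr_{Q_a}^{E'}a).
\]
This element differs from $\rho_{E,e}(\zeta)\otimes\Br_E(j)$ by a nilpotent. Applying $\varepsilon$ shows that, modulo nilpotents,
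\[
\rho_{E,e}(\zeta)\equiv\sum_{Q_a=E'}\varepsilon(a)\res_E(y_a).
\]
The same formula holds with $(E',e')$ in place of $(E,e)$. Hence $\rho_{E,e}$ and $\res_E\circ\rho_{E',e'}$ agree modulo nilpotents.
\end{proof}

\part{Modules supported at a point}

\section{Passage to centralisers}

\begin{notation}\label{no:point}
Fix an elementary abelian $p$-subgroup $E\ne1$ and a primitive point $\fq$ of $\Proj H^*(E,k)$. Set $C=C_G(E)$, and let $N$ be the stabiliser of $\fq$ in $N_G(E)$. Write $\fr$ and $\fp$ for the images of $\fq$ in $\Proj H^*(C,k)$ and $\Proj H^*(G,k)$. By Remark~\ref{re:facts}(5) there are functors
\begin{align*}
F&\colon\gam_\fp\StMod kG\longrightarrow\gam_\fr\StMod kC,& FM&=\gam_\fr(M\da_C),\\
I&\colon\gam_\fr\StMod kC\longrightarrow\gam_\fp\StMod kG,& IX&=X\ua^G.
\end{align*}
We also set $\Phi=\gam_\fq((-)\da_E)$.
\end{notation}

The same remark shows that $F$ detects zero objects, and that $\Phi$ does so on both categories. Since $\fq$ is primitive, $\gam_\fq$ annihilates modules induced from proper subgroups of $E$. It therefore annihilates transfers of morphisms from such subgroups.

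The primes of $H^*(C,k)$ over $\fp$ are finite in number and pairwise incomparable. By Remark~\ref{re:facts}(2), $FM$ is a natural summand of $M\da_C$, and $F$ is both left and right adjoint to $I$. Let $\pi\colon M\da_C\to FM$ be the projection. For $g\in N$, its conjugate ${}^g\pi\colon M\da_C\to{}^gFM$ induces an isomorphism $FM\cong{}^gFM$.

Quillen's theorem for $C$, in which $E$ is central, has the following consequence.
\begin{equation}\label{eq:quillen}
\text{If $g^{-1}Eg\le C$ and $g^{-1}\fq$ has image $\fr$, then $g\in N$.}
\end{equation}

\begin{lemma}\label{le:faithful}
The group $N/C$ acts faithfully on the even part of $H^*(C,k)/\fr$.
\end{lemma}

\begin{proof}
Let $p^a$ be the $p$-part of $|C:E|$, and let $x\in\Hom(E,\bbF_p)$. The Evens norm from $E$ to $C$ of $1+\beta(x)$ restricts to $(1+\beta(x))^{|C:E|}$. Hence $\beta(x)^{p^a}$ is restricted from $C$. If $g\in N$ acts trivially modulo $\fr$, then $\beta({}^gx-x)^{p^a}$ lies in $\fq$. As $\fq$ is primitive, ${}^gx=x$. This holds for all $x$, so $g\in C$.
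\end{proof}

\begin{proposition}\label{pr:composites}
Let $X$ be in $\gam_\fr\StMod kC$ and $M$ in $\gam_\fp\StMod kG$. Set $n=|N:C|$.
\begin{enumerate}[\quad\rm(1)]
\item $FIX\cong\bigoplus_{g\in N/C}{}^gX$.
\item $IFM\cong\bigoplus_{i=1}^n\Omega^{d_i}M$ for some integers $d_i$.
\item $F(cM)\cong\Br_E(c)FM$ for each central idempotent $c$ of $kG$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the term of the Mackey decomposition of $X\ua^G\da_C$ indexed by $CgC$. As $E$ is central in $C$, its restriction to $E$ is a sum of copies of the module induced from $({}^gX)\da_{E\cap{}^gC}$. If $\fr$ is in the support of this term, then $E\le{}^gC$ and $\fq$ is in the support of $({}^gX)\da_E$. By \eqref{eq:quillen} this forces $g\in N$. For $g\in N$ the term is ${}^gX$, which is supported at $\fr$.

(2) By Lemma~\ref{le:faithful} and the linear independence of distinct field automorphisms, there are homogeneous $y_1,\dots,y_n$ in $H^*(C,k)$, of even degrees $d_i$, with
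\[
\det({}^gy_i)_{g\in N/C,\ 1\le i\le n}\notin\fr.
\]
The morphisms $y_i\pi\colon\Omega^{d_i}M\da_C\to FM$ yield by adjunction a morphism
\[
\theta\colon\bigoplus_i\Omega^{d_i}M\longrightarrow IFM.
\]
Under the decomposition in (1), the component of $F\theta$ with indices $(g,i)$ is induced by ${}^gy_i\cdot{}^g\pi$. After identifying ${}^gFM$ with $FM$ by means of ${}^g\pi$, the morphism $F\theta$ is given by the matrix $({}^gy_i)$. The determinant of this matrix is homogeneous and acts invertibly on $FM$. Thus $F\theta$ is an isomorphism, and hence so is $\theta$.

(3) The element $c-\Br_E(c)$ is a linear combination of sums over $E$-orbits in $G\setminus C$. It therefore acts on $M\da_E$ as a sum of transfers from proper subgroups. Consequently $\Br_E(c)$ is the identity on $\Phi(cM)$. Since $\Phi$ detects zero objects, $(1-\Br_E(c))F(cM)=0$. Combining this with the same statement for $1-c$ gives (3).
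\end{proof}

\section{The local categories of a block}

We keep Notation~\ref{no:point}. For a Brauer pair $(E,e)$ of $B$, let $N_e$ be the stabiliser of $e$ in $N$, and set $\fP_e=\rho_{E,e}^{-1}(\fq)$. This prime lies over $\fp$. It depends only on the $N$-orbit of $e$, because $\rho_{E,{}^ge}(\zeta)={}^g\rho_{E,e}(\zeta)$.

\begin{lemma}\label{le:support}
If $X$ is a non-zero object of $\gam_\fr\StMod kCe$, then $IX$ lies in $\StMod B$ and $\supp_B(IX)=\{\fP_e\}$.
\end{lemma}

\begin{proof}
Set $M=IX$. By Proposition~\ref{pr:composites}(1), $FM$ is non-zero and involves only blocks that are $N$-conjugate to $e$. Part (3) of that proposition gives $F((1-b)M)=0$, so $M$ lies in $\StMod B$.

Let $\zeta\notin\fP_e$ be homogeneous of even degree. Transfers from proper subgroups of $E$ act as zero on $\Phi M$, so $\zeta$ acts on it through its image in $H^*(E,k)\otimes Z(kC)$. The module $\Phi M$ is the sum of the $\Phi(e'M)$, with $e'$ in the $N$-orbit of $e$. On such a summand $\zeta$ acts as $\rho_{E,e'}(\zeta)$ plus a commuting nilpotent, and $\rho_{E,e'}(\zeta)\notin\fq$. Thus $\zeta$ is invertible on $\Phi M$, and hence on $M$.

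It follows that every prime in $\supp_B(M)$ is contained in $\fP_e$. These primes and $\fP_e$ all lie over $\fp$ in a finite extension, so they are equal.
\end{proof}

\begin{lemma}\label{le:separate}
If $\fP_e=\fP_{e'}$, then $e$ and $e'$ are $N$-conjugate.
\end{lemma}

\begin{proof}
Choose a homogeneous $y_0\in H^*(C,k)$ of even degree that is not in $\fr$ but lies in every other prime over $\fp$. By Lemma~\ref{le:faithful} and independence of automorphisms, $y_0$ has a homogeneous multiple $y$ with
\[
\sum_{g\in N_e/C}{}^gy\notin\fr.
\]
View $be$ as an element of $H^0(C,B)$ and set $\zeta=\Tr_C^G(y\cdot be)$. Modulo transfers from proper subgroups, its restriction to $E$ is the sum of the terms $\res_E({}^gy)\cdot{}^g(be)$ over the cosets $gC$ fixed by $E$. If $g\notin N$, then $\res_E({}^gy)\in\fq$ by \eqref{eq:quillen}. The image of $\zeta$ in $(H^*(E,k)/\fq)\otimes kC$ is therefore
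\[
\sum_{g\in N/C}\res_E({}^gy)\otimes{}^ge.
\]
Hence $\zeta\notin\fP_e$, whereas $\zeta\in\fP_{e'}$ for every $e'$ outside the $N$-orbit of $e$.
\end{proof}

The first assertion below is the Quillen stratification of~\cite{PW}, stated for all homogeneous primes.

\begin{theorem}\label{th:local}
Each point $\fP$ of $\Proj\HH^*(B)$ equals $\rho_{E,e}^{-1}(\fq)$ for a Brauer pair $(E,e)$ and a primitive point $\fq$. The triple $(E,e,\fq)$ is unique up to conjugacy. The functors
\[
eF\colon\gam_\fP\StMod B\longrightarrow\gam_\fr\StMod kCe
\quad\text{and}\quad
I\colon\gam_\fr\StMod kCe\longrightarrow\gam_\fP\StMod B
\]
are adjoint on both sides, and satisfy
\[
eFIX\cong\bigoplus_{g\in N_e/C}{}^gX
\qquad\text{and}\qquad
\Thick(IeFM)=\Thick(M).
\]
\end{theorem}

\begin{proof}
Let $\fp$ be the image of $\fP$, and choose $(E,\fq)$ by Quillen's theorem. Take a non-zero $M$ with support $\{\fP\}$. By Proposition~\ref{pr:composites}(3), $FM$ is the sum of the modules $e'FM$, where $(E,e')$ runs through Brauer pairs of $B$. By part (2), each $I(e'FM)$ lies in $\Thick(M)$. If $e'FM\ne0$, then Lemma~\ref{le:support} gives $\fP=\fP_{e'}$. This proves existence, and uniqueness follows from Lemma~\ref{le:separate}.

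It follows also that $FM$ involves only the $N$-conjugates of $e$. As $FM$ is $N$-invariant, $IFM$ is a sum of $|N:N_e|$ copies of $IeFM$. The remaining assertions now follow from Proposition~\ref{pr:composites} and Lemma~\ref{le:support}.
\end{proof}

The maps relating $\fP$, $\fq$, $\fr$ and $\fp$ are finite. So if one of these points is closed, all of them are.

\part{Determining the nucleus}

\section{Two bounds}

\begin{proposition}\label{pr:nilpotent}
If $\fP$ corresponds to $(E,e,\fq)$ and $e$ is nilpotent, then $\gam_\fP\StMod B$ is minimal.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:support} with $C$ in place of $G$. It shows that $\gam_\fr\StMod kCe$ is the category of modules supported at a single point of $\Proj\HH^*(kCe)$. By Puig's theorem~\cite{Pu}, $kCe$ is Morita equivalent to $kQ$ for a $p$-group $Q$. A Morita equivalence respects the action of Hochschild cohomology. It therefore carries $\gam_\fr\StMod kCe$ to a localising subcategory of $\gam_{\fp'}\StMod kQ$, for some point $\fp'$ of $\Proj H^*(Q,k)$. By Remark~\ref{re:facts}(6), $\gam_\fr\StMod kCe$ is minimal.

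Let $M,M'$ be non-zero with support $\{\fP\}$. Then $eFM\ne0$, so $eFM'$ is in $\Loc(eFM)$. Applying $I$ and using Theorem~\ref{th:local} gives $M'\in\Loc(M)$.
\end{proof}

\begin{proposition}\label{pr:intransitive}
Let $\fP$ be a closed point corresponding to $(E,e,\fq)$. Suppose that $N_e$ has at least two orbits on the simple $kCe$-modules. Then there are non-zero finite dimensional $M,M'$ with support $\{\fP\}$ and $\sHom^*(M,M')=0$.
\end{proposition}

\begin{proof}
Choose simple $kCe$-modules $S$ and $S'$ in different orbits. The group $E$ acts trivially on both. Let $U$ be the projective cover of $S$ over $k[C/E]$, viewed as a $kCe$-module. For $g\in N_e$ there is a spectral sequence
\[
\Ext^i_{C/E}\big(U,H^j(E,{}^gS')\big)\Longrightarrow\Ext^{i+j}_C(U,{}^gS').
\]
Since $E$ is central, $H^j(E,{}^gS')$ is a sum of copies of ${}^gS'$. This module is not isomorphic to $S$, so all the terms vanish.

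Set $X=\kos U\fr$ and $X'=\kos{S'}\fr$. They have support $\{\fr\}$, because $E$ acts trivially on $U$ and $S'$. As in the proof of Lemma~\ref{le:closed}, we get $\sHom^*(X,{}^gX')=0$ for all $g\in N_e$. The modules $IX$ and $IX'$ have support $\{\fP\}$, and Theorem~\ref{th:local} gives
\[
\sHom^*(IX,IX')\cong\bigoplus_{g\in N_e/C}\sHom^*(X,{}^gX')=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:bounds}
For every block $B$ one has $Y_B\subseteq\Theta_B\subseteq W_B$.
\end{theorem}

\begin{proof}
The set $W_B$ is closed, so the second inclusion follows from Lemma~\ref{le:closed} and Proposition~\ref{pr:nilpotent}.

Let $(E,e)$ be nuclear. An element of $N_G(E,e)$ outside $\Sigma(E,e)$ acts on $E$ by a non-scalar matrix, so its fixed closed points lie in a proper closed subset of the projective space $\Proj H^*(E,k)$. The non-primitive points also form a proper closed subset. Hence the primitive closed points $\fq$ with $N_e=\Sigma(E,e)$ are dense. Their images lie in $\Theta_B$ by Proposition~\ref{pr:intransitive}, and so $V_{E,e}\subseteq\Theta_B$.
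\end{proof}

\begin{corollary}\label{co:classification}
Let $M,M'$ be $B$-modules with $\supp_B(M)\subseteq\supp_B(M')\setminus W_B$. Then $M$ is in $\Loc(M')$. If both are finite dimensional, then $M$ is in $\Thick(M')$.

Support gives a bijection between the localising subcategories of $\StMod B$ whose objects are supported outside $W_B$ and the subsets of $\Proj\HH^*(B)\setminus W_B$.
\end{corollary}

\begin{proof}
The statements on localising subcategories follow from Proposition~\ref{pr:nilpotent} and Remark~\ref{re:facts}(4). Finite dimensional modules are compact, so the statement on thick subcategories follows from \cite[Lemma~2.2]{Ne}.
\end{proof}

\section{Generic twists}

\begin{notation}\label{no:model}
Let $G=D\rtimes L$, with $D$ an abelian $p$-group and $L$ a $p'$-group. Assume that $Z=C_L(D)$ is cyclic and central in $L$. Let $\varphi\colon Z\to k^\times$ be a faithful character, and $b\in kZ$ its idempotent. We suppose that $L/Z$ is abelian or that $D$ has rank at most two.

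Fix an elementary abelian subgroup $E\ne1$ of $D$. Set $H=C_L(E)$, and let $K$ consist of the elements of $L$ that act on $E$ by a power map. Then $C=C_G(E)=DH$. The block idempotents of $kG$ and of $kC$ lie in the group algebra of $C_G(D)=D\times Z$, and hence in $kZ$. Thus $B=kGb$ is a block, $(E,b)$ is its only Brauer pair on $E$, and $\Sigma(E,b)=DK$.
\end{notation}

The group $K/Z$ is abelian. In the case of rank at most two this holds because $K/Z$ acts faithfully on $\Omega_1(D)$, and does so by diagonal matrices by Maschke's theorem. Hence the formula
\[
\chi_g(h)=\varphi(ghg^{-1}h^{-1})
\]
defines a homomorphism $g\mapsto\chi_g$ from $K$ to $\Hom(H/Z,k^\times)$.

\begin{lemma}\label{le:nuclear}
The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The pair $(E,b)$ is nuclear.
\item The homomorphism $g\mapsto\chi_g$ is not surjective.
\item Some element of $H\setminus Z$ is central in $K$.
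\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (2) and (3) are equivalent by duality for the finite abelian group $H/Z$, since $\varphi$ is faithful. The simple $kCb$-modules are the simple $kHb$-modules.

Let $h$ be as in (3). The character $\varphi$ has at least two extensions to $\langle h,Z\rangle$. Each of them occurs in a simple $kHb$-module and is fixed by $K$. So (1) holds.

If $S,S'$ are simple $kHb$-modules, then $\Hom_k(S,S')$ is a module over the abelian group $H/Z$. An eigenvector in it gives $S'\cong\chi\otimes S$ for a character $\chi$ of $H/Z$. Twisting $S$ by conjugation with $g\in K$ yields $\chi_g\otimes S$. So if (2) fails, then $K$ acts transitively.
\end{proof}

Set $A=kCb$. For an automorphism $\lambda$ of $A$ and an $A$-module $X$, we write $X^\lambda$ for $X$ with $a$ acting as $\lambda(a)$. A character $\chi$ of $H/Z=C/DZ$ defines an automorphism $\theta_\chi$ of $A$ by $cb\mapsto\chi(c)cb$, and $X^{\theta_\chi}=\chi\otimes X$.

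\begin{lemma}\label{le:torus}
There is an algebraic torus $T$ acting on $A$ by algebra automorphisms, preserving $kDb\cong kD$ and commuting with each $\theta_\chi$, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item For each $g\in K$, conjugation by $g$ equals $\tau_g\theta_{\chi_g}$ for some $\tau_g\in T$.
\item Let $X$ be a finite dimensional $kD$-module, and $\fd$ a point of $\supp_D(X)$ that comes from $E$. Then $\fd\in\supp_D(X^\lambda)$ for every $\lambda\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S5.2]{Go}, $D$ is a direct product of $K$-invariant homocyclic subgroups whose socles are irreducible $\bbF_pK$-modules. For each factor choose a $K$-invariant complement to $J^2$ in the radical $J$ of its group algebra. Since $K/Z$ is abelian, this complement has a basis of eigenvectors. We obtain
\[
kD=k[x_1,\dots,x_n]/(x_1^{m_1},\dots,x_n^{m_n}),
\]
where the $x_i$ are eigenvectors for $K$ and the $m_i$ are powers of $p$. The torus $(k^\times)^n$ acts on $kD$ by scaling the $x_i$. This commutes with the action of $H$, so it extends to an action on $A$ that fixes $kHb$. The extended action commutes with each $\theta_\chi$. If $\tau_g$ is the tuple of eigenvalues of $g$, then the equality in (1) holds on $kDb$ and on $kHb$, and hence on $A$.

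Let $c\colon K\to\bbF_p^\times$ be the character by which $K$ acts on $E$. Let $D_c$ be the product of the factors whose socle affords $c$. Then $E\le D_c$. These factors are cyclic. We number the variables so that $x_1,\dots,x_r$ generate $kD_c$; each of them has eigenvalue $c$. Let $m$ be the largest of $m_1,\dots,m_r$, and set
\[
T=\{(s^{m/m_1},\dots,s^{m/m_r},s_{r+1},\dots,s_n)\mid s,s_{r+1},\dots,s_n\in k^\times\}.
\]
This is a torus. It contains $\tau_g$, because $c(g)^p=c(g)$. This proves (1).

As $k$ is the only simple $kD$-module, $\supp_D(X)$ is the support of $\Ext^*_D(X,k)$ for the Yoneda action of $\Ext^*_D(k,k)$. This description uses only the algebra structure of $kD$. It therefore suffices to show that $T$ fixes $\fd$.

Let $t_i$ be the class of degree two coming from $k[x_i]/(x_i^{m_i})$. The remaining generators of $\Ext^*_D(k,k)$ have degree one, and their squares are zero or among the $t_i$. So a prime is determined by its intersection with $k[t_1,\dots,t_n]$. Scaling $x_i$ by $s_i$ scales $t_i$ by $s_i^{-m_i}$. Thus an element of $T$ multiplies $t_1,\dots,t_r$ by a common scalar. The prime $\fd$ is homogeneous, and it contains $t_{r+1},\dots,t_n$ since it comes from $D_c$. Hence it is fixed.
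\end{proof}

\begin{theorem}\label{th:main}
In the situation of Notation~\ref{no:model} one has $\Theta_B=Y_B$.
\end{theorem}

\begin{proof}
Let $\fP\notin Y_B$ be a closed point, corresponding to $(E,b,\fq)$. By Theorem~\ref{th:bounds} and Lemma~\ref{le:closed}, it suffices to rule out non-zero finite dimensional modules $M,M'$ with support $\{\fP\}$ and $\sHom^*(M,M')=0$. Suppose that they exist.

Set $X=FM$ and $X'=FM'$. These have support $\{\fr\}$. They are summands of restrictions of $M$ and $M'$, so we may take them to be finite dimensional. The module $X$ is invariant under $K$, since $K\le N$. By adjunction and Proposition~\ref{pr:composites}(2),
\[
\sHom^*_A(X,X')\cong\sHom^*_B(IFM,M')=0.
\]

Let $T$ be as in Lemma~\ref{le:torus}, and consider
\[
\mathcal U=\{\lambda\in T\mid\sHom^*_A(X^\lambda,X')=0\}.
\]
This set contains the identity, and we claim that it is open. An element of some positive degree $d$ acts invertibly on $X$. So $\Omega^dX^\lambda\cong X^\lambda$ for all $\lambda$, and $\lambda$ lies in $\mathcal U$ if and only if
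\[
\Ext^i_A\big(X,(X')^{\lambda^{-1}}\big)=0\qquad\text{for }1\le i\le d.
\]
Compute these groups from a fixed resolution of $X$ by finitely generated free modules. The resulting complex has fixed finite dimensional terms, and its differentials are regular functions of $\lambda$. Exactness in finitely many degrees is then an open condition, which proves the claim.

Since $T$ is irreducible, the finitely many non-empty open sets $\mathcal U\tau_g$, for $g\in K$, have a common point $\lambda$. The invariance of $X$ and Lemma~\ref{le:torus}(1) give stable isomorphisms
\[
\chi_g\otimes X^\lambda
=\big(X^{\tau_g\theta_{\chi_g}}\big)^{\lambda\tau_g^{-1}}
\cong X^{\lambda\tau_g^{-1}}.
\]
Hence $\sHom^*_A(\chi_g\otimes X^\lambda,X')=0$ for all $g\in K$.

The pair $(E,b)$ is not nuclear, because $\fP\notin Y_B$. By Lemma~\ref{le:nuclear}, every character of $C/DZ$ is of the form $\chi_g$. The sum of these characters is the permutation module $k[C/DZ]$. The group $Z$ acts on both $X^\lambda$ and $X'$ through $\varphi$, so Frobenius reciprocity gives
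\[
\sHom^*_D(X^\lambda,X')\cong\sHom^*_C\big(k[C/DZ]\otimes X^\lambda,X'\big)=0.
\]

Let $\fd$ be the image of $\fq$ in $\Proj H^*(D,k)$. It is a closed point. It lies in $\supp_D(X)$ and $\supp_D(X')$ by Remark~\ref{re:facts}(5), and in $\supp_D(X^\lambda)$ by Lemma~\ref{le:torus}(2). Thus $\kos{X^\lambda}\fd$ and $\kos{X'}\fd$ are non-zero objects of $\gam_\fd\StMod kD$, with no non-zero graded morphism from the first to the second. This contradicts Remark~\ref{re:facts}(6).
\end{proof}

\begin{corollary}\label{co:formula}
Suppose that $L/Z$ is abelian, and for $h\in L$ set $E_h=\Omega_1(C_D(h))$. Then $\Theta_B$ is the union of the sets $V_{E_h,b}$ over those $h\in L\setminus Z$ such that $E_h\neq1$ and $h$ commutes with every element of $L$ that acts on $E_h$ by a power map.
\end{corollary}

\begin{proof}
For such an $h$ the pair $(E_h,b)$ is nuclear by Lemma~\ref{le:nuclear}. Conversely, let $(E,b)$ be nuclear and choose $h$ as in Lemma~\ref{le:nuclear}(3). Then $E\le E_h$. A power map on $E_h$ restricts to one on $E$, so $h$ satisfies the stated condition. Now apply Lemma~\ref{le:inclusion} and Theorem~\ref{th:main}.
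\end{proof}

\part{Applications}

\section{Quantum complete intersections}

In this section $p$ is odd.

\begin{example}\label{ex:clifford}
Let $n$ be even and $D=(\mathbb Z/p)^n$. Let $L$ be the group of order $2^{n+1}$ generated by involutions $g_1,\dots,g_n$ and a central involution $z$, with $g_ig_j=zg_jg_i$ for $i\ne j$. Let $g_i$ invert the $i$th factor of $D$ and centralise the others. Then $Z=\langle z\rangle$, and the block $B$ with $\varphi(z)=-1$ is of the kind studied in~\cite{BG}.

Set $w=g_1\cdots g_n$, and choose a generator $x_i$ of the radical of the group algebra of the $i$th factor with ${}^{g_i}x_i=-x_i$. The algebra $kLb$ is a matrix algebra. Its centraliser in $B$ is generated by the elements $u_i=x_ig_iwb$, and is
\[
\Lambda_n=k\langle u_1,\dots,u_n\rangle/(u_i^p,\ u_iu_j+u_ju_i\mid i\ne j).
\]
Thus $\Lambda_n$ is the basic algebra of $B$.

Up to a factor $z$, an element of $L\setminus Z$ has the form $h=\prod_{j\in J}g_j$ with $J\ne\varnothing$. If $|J|$ is even and $j\in J$, then $g_j$ centralises $E_h$ and does not commute with $h$. If $|J|$ is odd, then $w$ inverts $E_h$ and does not commute with $h$. By Corollary~\ref{co:formula} we have $\Theta_B=\varnothing$. Hence $(*)$ holds for all finite dimensional $\Lambda_n$-modules.

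On the other hand, for $E=E_{g_1}$ the block $kC_G(E)b$ has two simple modules, and in particular it is not nilpotent. This shows that neither of the two evident analogues of the definition for principal blocks describes $\Theta_B$.
\end{example}

\begin{example}\label{ex:square}
Take $n=4$ and change the relations so that $g_1,g_2$ commute with $g_3,g_4$. The basic algebra is now $\Lambda_2\otimes\Lambda_2$. Let $h=g_1g_3$. The elements acting on $E_h$ by a power map are generated by $z$, $g_1$, $g_3$ and $g_2g_4$. All of these commute with $h$, so $\Theta_B$ contains the curve $V_{E_h,b}$. Thus $(*)$ can fail for a block with one simple module, and it is not preserved by tensor products of blocks.
\end{example}

\section{Stratified blocks}

\begin{theorem}\label{th:agree}
One has $Y_B=\Theta_B=W_B$ in each of the following cases.
\begin{enumerate}[\quad\rm(1)]
\item $B$ is a principal block.
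\item $B$ is a block of a symmetric group.
\item $B$ has abelian defect groups, and its inertial quotient has order prime to $p-1$. This includes all $2$-blocks with abelian defect groups.
\end{enumerate}
\end{theorem}

Case (1) is essentially Benson's theorem~\cite{Be}, and is listed for comparison.

\begin{proof}
By Theorem~\ref{th:bounds} it suffices to prove $W_B\subseteq Y_B$.

(1) The block $e$ is principal by Brauer's third main theorem, and $\Sigma(E,e)$ fixes the trivial module. If $(E,e)$ is not nuclear, then $e$ has only one simple module. Hence $C_G(E)$ is $p$-nilpotent, and $e$ is nilpotent.

(2) If $E$ has $r$ fixed points, then $C_G(E)=C_0\times S_r$ and $N_G(E)=N_0\times S_r$. Here $C_0$ is a product of wreath products of non-trivial $p$-groups with symmetric groups, so $kC_0$ is a block. Thus $e$ is a block idempotent of $kS_r$. For each simple $kS_re$-module $S$, the module $k\otimes S$ is invariant under $N_G(E)$. If $(E,e)$ is not nuclear, it follows that $C_0$ is a $p$-group and that $kS_re$ has one simple module. The latter block then has weight zero, or weight one with $p=2$. In both cases $kC_G(E)e$ is nilpotent.

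(3) Fix a maximal Brauer pair with defect group $D$, and let $L$ now denote the inertial quotient. Every Brauer pair on an elementary abelian group is conjugate to a subpair $(E,e)$ with $E\le\Omega_1(D)$. The block $e$ has defect group $D$ and inertial quotient $C_L(E)$. It is nilpotent if and only if $C_L(E)=1$. The group $N_G(E,e)/C_G(E)$ is a section of $L$, so the hypothesis on $|L|$ gives $\Sigma(E,e)=C_G(E)$.

Suppose $C_L(E)\ne1$. Choose $E\le E'\le\Omega_1(D)$ maximal subject to $H:=C_L(E')\ne1$, and let $(E',e')$ be the corresponding subpair. By maximality, $H$ acts without fixed points on a non-zero invariant complement to $E'$ in $\Omega_1(D)$. Its Sylow subgroups are therefore cyclic or generalised quaternion, and so $H^2(H,k^\times)=0$.

The blockwise Alperin weight conjecture, proved in~\cite{OAI}, says that the number of simple modules in a block equals the number of conjugacy classes of its weights. For a block with abelian defect groups this is the number of simple modules of a twisted group algebra of the inertial quotient. For $e'$ the twisting is trivial. So $e'$ has as many simple modules as $H$ has conjugacy classes, which is at least two. Thus $(E',e')$ is nuclear, and Lemma~\ref{le:inclusion} gives $V_{E,e}\subseteq Y_B$.
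\end{proof}

\begin{corollary}
For a block $B$ as in Theorem~\ref{th:agree}, the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\StMod B$ is stratified by $\HH^*(B)$.
\item The equivalence $(*)$ holds for all finite dimensional $B$-modules.
\item The block $e$ is nilpotent for every Brauer pair $(E,e)$ with $E\ne1$ elementary abelian.
\end{enumerate}
When $B$ has an abelian defect group $D$, condition {\rm(3)} says that the inertial quotient acts freely on $D\setminus\{1\}$.
\end{corollary}

\begin{proof}
Condition (2) says that $\Theta_B=\varnothing$, and (3) that $W_B=\varnothing$, so they are equivalent by Theorem~\ref{th:agree}. Proposition~\ref{pr:nilpotent} shows that (3) implies (1), and Lemma~\ref{le:closed} that (1) implies (2).
\end{proof}

\begin{remark}\label{re:open}
Two questions remain open. The first is whether $\Theta_B=Y_B$ for every block. A test case is given by $p=2$ and $G=(Q_8\times Q_8)\rtimes3^{1+2}$, where the extraspecial group acts through its quotient $\mathbb Z/3\times\mathbb Z/3$, one factor on each copy of $Q_8$. A non-principal block has one simple module and is not nilpotent, and all involutions of $G$ are central. So $Y_B$ is empty, while $W_B$ is the whole variety.

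The second is whether $\gam_\fP\StMod B$ is minimal at the points of $W_B\setminus Y_B$ in the situation of Theorem~\ref{th:main}. Our proof does not give this, since the openness of $\mathcal U$ uses that both modules are finite dimensional.
\end{remark}

\end{document}
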